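\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fp}{\mathfrak p}
\newcommand{\p}[1]{\medskip \noindent \emph{#1}.}
\newcommand{\bn}{\noindent}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Second homology of Torelli]{A short proof that the second homology of the Torelli group is finitely generated}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Torelli group}

\begin{abstract}
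We give a short proof of Minahan's theorem that the Torelli group of a closed surface of genus $g \geq 51$ has finite dimensional second rational homology.  The proof works over $\Z$ and for $g \geq 20$.  It rests on classical results, and uses neither the complex of homologous curves nor bounded elementary generation of the symplectic group.
\end{abstract}

\maketitle

\section{Introduction}\label{introsection}

Write $S_g^b$ for the compact oriented surface with genus $g$ and $b$ boundary circles, and $\Mod(S_g^b)$ for its mapping class group.  We drop $b$ when it is zero.  For $b \leq 1$, the mapping classes acting trivially on first homology form the \textit{Torelli group} $\cI_g^b$, which sits in an extension
\begin{displaymath}
1 \rightarrow \cI_g^b \rightarrow \Mod(S_g^b) \rightarrow \Sp(2g,\Z) \rightarrow 1.
\end{displaymath}
Birman asked whether $\cI_g$ is finitely presented~\cite[Problem 29]{Birman}.  If it is, then $H_2(\cI_g;\Q)$ is finite dimensional, and Minahan proved that this necessary condition holds for $g \geq 51$~\cite{MinahanH2}.  We give a new proof of his theorem, in the following stronger form.

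\begin{theorem}\label{mainthm}
For $g \geq 20$, the abelian groups $H_2(\cI_g^1;\Z)$ and $H_2(\cI_g;\Z)$ are finitely generated.  In particular, $\dim H_2(\cI_g;\Q) < \infty$.
\end{theorem}

\p{Prior proofs}  The statement of Theorem~\ref{mainthm} is known in greater generality.  Minahan and Putman improved the rational result to $g \geq 5$~\cite{MinahanPutmanH2}.  Gaifullin then showed that $H_k(\cI_g;\Z)$ is finitely generated for $k \leq g-2$~\cite{Gaifullin}, and later for $(k,g) = (2,3)$~\cite{Gaifullin3}.  The simplest earlier proof that we know is the case $k=2$ of~\cite{Gaifullin}.  It combines three substantial theorems:
\begin{itemize}
\item Minahan's theorem that the complex of homologous curves is $(g-3)$--acyclic~\cite{Minahanconn} (see also~\cite{Gaifullinconn}),
\item Tavgen's theorem that $\Sp(2g,\Z)$ is boundedly generated by elementary matrices~\cite{Tavgen},
\item the theorem of Kassabov and Putman that $H_2(\cI_g;\Z)$ is a finitely generated $\Sp(2g,\Z)$--module~\cite{KassabovPutman}.
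\end{itemize}
The first of these also underlies~\cite{MinahanH2} and~\cite{MinahanPutmanH2}.  Our proof needs none of the three.  Its key step is an application of the Hilbert basis theorem to a point-pushing subgroup.

\p{Quoted results}  Besides basic facts about surfaces~\cite{FarbMarg} and group homology~\cite{Brown}, we use the following classical theorems.
\begin{enumerate}[label=(\Alph*)]
\item\label{johnson} (Johnson~\cite{Johnson})  The group $\cI_h$ is finitely generated for $h \geq 3$.
\item\label{wajnryb} (Wajnryb~\cite{Wajnryb}, \cite[Theorem 5.3]{FarbMarg})  Let $g \geq 3$ and let $c_0, \ldots, c_{2g} \subseteq S_g^1$ be the Humphries curves.  Thus $c_i$ meets $c_{i+1}$ once for $1 \leq i < 2g$, the curve $c_0$ meets $c_4$ once, and all other pairs are disjoint.  Then $\Mod(S_g^1)$ has a finite presentation on the Dehn twists $T_{c_i}$ in which every relator involves either just two generators or just generators from among $T_{c_0}, \ldots, T_{c_6}$.
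\item\label{raghunathan} (Raghunathan~\cite{Raghunathan}, \cite[Section VIII.9]{Brown})  If an $\Sp(2g,\Z)$--module $B$ is finitely generated as an abelian group, then so is $H_p(\Sp(2g,\Z);B)$ for every $p$.
\end{enumerate}

\subsection{The outline of the proof of Theorem~\ref{mainthm}}

Fix $g \geq 20$.  Homology has coefficients in $\Z$ unless others are shown, and we set
\begin{displaymath}
\Sigma = S_g^1, \qquad \cI = \cI_g^1, \qquad H = H_1(\Sigma), \qquad G = \Sp(H), \qquad V = H_2(\cI).
\end{displaymath}
A \textit{symplectic summand of genus $h$} is a subgroup $W \subseteq H$ of rank $2h$ on which the intersection form $\langle \cdot, \cdot \rangle$ is unimodular.  We view $\Sp(W)$ as the subgroup of $G$ fixing $W^{\perp}$ pointwise.  Call a module $M$ over a group $\Lambda$ \textit{tame} if the image of $\Z[\Lambda]$ in $\End(M)$ is a finitely generated abelian group.  We deduce Theorem~\ref{mainthm} from the next result.

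\begin{theorem}\label{tamethm}
For every symplectic summand $W \subseteq H$ of genus two, $V$ is a tame $\Sp(W)$--module.
\end{theorem}

\p{From Theorem~\ref{tamethm} to Theorem~\ref{mainthm}}  Row reduction expresses $G$ as a product of finitely many subgroups $\Sp(W)$.  Hence the image $A$ of $\Z[G]$ in $\End(V)$ is a finitely generated abelian group.  The group $V$ is a quotient of the coinvariants $(V \otimes A)_G$, and these agree with $H_2(\Mod(\Sigma);A)$ up to finitely generated groups.

\p{The main technical tool}  Let $Q \subseteq \Sigma$ be a copy of $S_2^1$ whose homology is orthogonal to $W$.  Proposition~\ref{localprop} says that the classes in $V$ supported away from $Q$ form a tame $\Sp(W)$--module.  To prove it, we cut along a curve in $Q$ and push one of the two resulting punctures around the surface.  This moves the classes in question by elements of a Noetherian module over a Laurent polynomial ring, and symplectic symmetry confines these elements to a finitely generated abelian group.  Theorem~\ref{tamethm} follows by letting $\cI$ act on the complex of all such $Q$.

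\p{Sources of the ideas}  The overall plan is Gaifullin's~\cite{Gaifullin}: control a subgroup of $G$ through its action on an equivariant spectral sequence, write $G$ as a finite product of such subgroups, and finish with twisted coinvariants, as he does in higher degrees.  Untwisted coinvariants play a similar part in~\cite{MinahanH2}.  The complex in Section~\ref{complexsection} is an untethered form of Putman's complex of vanishing subsurfaces~\cite{Putmanpartial}.  Lemma~\ref{laurentlemma} is an easy variant of results that Dimca--Papadima~\cite{DimcaPapadima} and Dimca--Hain--Papadima~\cite{DHP} used to study the Johnson kernel.  Twisted homology groups like the one in \eqref{pushseq} were analyzed in depth by Minahan and Putman~\cite{MinahanPutmancovers}, whereas we need only a Noetherian property.  The new ingredient is the proof of Proposition~\ref{localprop}.  It controls a whole copy of $\Sp(4,\Z)$ rather than one transvection, which is why row reduction can replace Tavgen's theorem.

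\subsection{The outline of the paper}  Section~\ref{algsection} contains two algebraic lemmas.  Section~\ref{localsection} proves Proposition~\ref{localprop}, and Section~\ref{complexsection} proves Theorem~\ref{tamethm}.  Section~\ref{mainsection} proves Theorem~\ref{mainthm}.

\section{Two finiteness results about modules over group rings}\label{algsection}

This section supplies the algebra needed for Theorem~\ref{tamethm}.  Trivial modules are tame, as are modules that are finitely generated abelian groups.  Tameness depends only on the annihilator, so any subquotient of a direct sum of copies of one tame module is tame.  We will also need to pass to extensions.

\begin{lemma}\label{extlemma}
Let $\Lambda$ be a finitely generated group and let $0 \rightarrow M' \rightarrow M \rightarrow M'' \rightarrow 0$ be an exact sequence of $\Lambda$--modules.  If $M'$ and $M''$ are tame, then so is $M$.
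\end{lemma}

\begin{proof}
Let $J', J'' \subseteq \Z[\Lambda]$ be the annihilators of $M'$ and $M''$.  Choose a finitely generated additive subgroup $B \subseteq \Z[\Lambda]$ with $1 \in B$ and $B + J'' = \Z[\Lambda]$.  There is a finitely generated left ideal $L \subseteq J''$ with $sB \subseteq B + L$ for all $s$ in a finite symmetric generating set of $\Lambda$.  Then $B + L$ is a left ideal containing $1$, so it is all of $\Z[\Lambda]$.  Thus $\Z[\Lambda]/L$ is a finitely generated abelian group.  So is $L/J'L$, being a finitely generated module over $\Z[\Lambda]/J'$.  Hence $\Z[\Lambda]/J'L$ is a finitely generated abelian group, and $J'L$ annihilates $M$.
\end{proof}

\p{Notation}  Let $U$ be a lattice with a unimodular alternating form.  The \textit{transvection} along $x \in U$ is $t_x(w) = w + \langle x,w\rangle x$.  Finitely many transvections generate $\Sp(U)$.  We write $e^u$ for the element of the Laurent polynomial ring $\Z[U]$ corresponding to $u \in U$.

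\begin{lemma}\label{laurentlemma}
Let $M$ be a finitely generated $\Z[U]$--module on which $\Sp(U)$ acts additively, with $\varphi(e^u m) = e^{\varphi(u)}\varphi(m)$ for all $\varphi$, $u$ and $m$.  Then
\begin{displaymath}
M_0 = \sum_{u \in U \setminus \{0\}} \{m \in M : e^u m = m\}
\end{displaymath}
is a finitely generated abelian group.
\end{lemma}

\begin{proof}
The ring $R = \Z[U]$ is commutative and Noetherian, so $M_0$ is a finitely generated $R$--submodule.  Its annihilator $J$ therefore contains a product $(e^{u_1}-1)\cdots(e^{u_r}-1)$ with every $u_i$ nonzero.  It is enough to show that $R/J$ is a finitely generated abelian group.

The group $\Sp(U)$ preserves $M_0$, so it preserves $J$ and permutes the finitely many minimal primes over $J$.  Let $\fp$ be one of these.  The subgroup $U_{\fp} = \{u \in U: e^u - 1 \in \fp\}$ contains some $u_i$.  For each $x \in U$, some power $t_x^k$ with $k \geq 1$ preserves $\fp$, and hence
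\begin{displaymath}
k\langle x, u_i\rangle x = t_x^k(u_i) - u_i \in U_{\fp}.
\end{displaymath}
The elements $x$ with $\langle x,u_i \rangle \neq 0$ generate $U$, so $U_{\fp}$ has finite index in $U$.  Consequently there is an $n \geq 1$ such that, for all $x \in U$, the element $e^{nx} - 1$ lies in every minimal prime over $J$ and so is nilpotent in $R/J$.  The ring $R/J$ is thus generated by finitely many elements $e^x$ that are integral over $\Z$, and the lemma follows.
\end{proof}

\section{Classes supported away from a genus two subsurface}\label{localsection}

Given a subsurface $Q \cong S_2^1$ in the interior of $\Sigma$, let $\cI_Q \subseteq \cI$ consist of the elements that have a representative fixing $Q$ pointwise, and let $V_Q$ be the image of $H_2(\cI_Q) \rightarrow V$.  Each element of $\Sp(H_1(Q)^{\perp})$ lifts to a mapping class fixing $Q$ pointwise, and so preserves $V_Q$.  This section proves the following.

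\begin{prop}\label{localprop}
If $W \subseteq H$ is a symplectic summand orthogonal to $H_1(Q)$, then $V_Q$ is a tame $\Sp(W)$--module.
\end{prop}

\bn We first set up some notation and prove a lemma about curve stabilizers.

\p{Surfaces with punctures and boundary}  Let $F$ be a connected oriented surface of finite type and of genus at least three.  Capping its boundary circles and filling its punctures gives a closed surface $\widehat{F}$.  By the Birman exact sequences~\cite[Section 4.2]{FarbMarg}, the pure mapping class group $\PMod(F)$ surjects onto $\Mod(\widehat{F})$ with finitely generated kernel.  Together with~\ref{johnson}, this shows that
\begin{equation}\label{fgeq}
\cJ(F) := \ker\bigl(\PMod(F) \rightarrow \Sp(H_1(\widehat{F}))\bigr) \text{ is finitely generated.}
\end{equation}
In particular, $\cI = \cJ(\Sigma)$ is finitely generated.

\p{Some elements of $G$}  For $x,y \in H$ with $\langle x,y\rangle = 0$, put $E_{x,y} = t_{x+y}t_x^{-1}t_y^{-1}$.  Explicitly, $E_{x,y}(w) = w + \langle x,w\rangle y + \langle y,w \rangle x$.  For $y,z \in x^{\perp}$, direct computation gives
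\begin{equation}\label{heiseq}
E_{x,y} = E_{y,x}, \qquad E_{x,x} = t_x^2, \qquad E_{x,y}E_{x,z} = E_{x,y+z}\,t_x^{\langle y,z\rangle}.
\end{equation}

\p{Curve stabilizers}  Let $\alpha \subseteq \Sigma$ be an oriented nonseparating simple closed curve with homology class $a$.  Put $U = a^{\perp}/\Z a$ and $R = \Z[U]$, and let $I \subseteq R$ be the augmentation ideal.  The elements of $G$ that fix $a$ and act trivially on $U$ form the group
\begin{displaymath}
N = \{E_{a,z}t_a^k : z \in a^{\perp},\ k \in \Z\},
\end{displaymath}
and $z \mapsto E_{a,z}$ induces an isomorphism $U \cong N/\langle t_a\rangle$.  Its inverse sends $\varphi$ to $\varphi(b) - b$, where $b$ is any class with $\langle a,b \rangle = 1$.

Let $\cI_{\alpha} \subseteq \cI$ be the stabilizer of $\alpha$, and let $V_{\alpha}$ be the image of $H_2(\cI_\alpha) \rightarrow V$.  Any $\varphi \in G$ fixing $a$ lifts to a mapping class fixing $\alpha$, and so preserves $V_\alpha$.  The twist $T_{\alpha}$ centralizes $\cI_{\alpha}$, so $t_a$ acts trivially on $V_{\alpha}$.  Hence $V_\alpha$ is an $R$--module on which $e^z$ acts as $E_{a,z}$.  The subgroup $\Sp(\{a,b\}^{\perp}) \cong \Sp(U)$ acts on $V_{\alpha}$ and satisfies $\varphi E_{a,z}\varphi^{-1} = E_{a,\varphi(z)}$.  It therefore acts on $IV_{\alpha}$ in the manner required by Lemma~\ref{laurentlemma}.

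\begin{lemma}\label{pushlemma}
The $R$--module $IV_{\alpha}$ is finitely generated.
\end{lemma}

\begin{proof}
The surface $F = \Sigma \setminus \alpha$ has two punctures, and $H_1(\widehat{F}) = U$.  The group $\PMod(F)$ is the quotient by $\langle T_{\alpha}\rangle$ of the stabilizer in $\Mod(\Sigma)$ of the oriented curve $\alpha$~\cite[Section 3.6]{FarbMarg}.  Let $P = \cJ(F)$, which is finitely generated by \eqref{fgeq}.  The action on $H$ gives a homomorphism
\begin{displaymath}
P \rightarrow N/\langle t_a \rangle \cong U
\end{displaymath}
whose kernel is $(\cI_{\alpha} \times \langle T_{\alpha} \rangle)/\langle T_{\alpha} \rangle \cong \cI_{\alpha}$.

Let $\pi \subseteq P$ be the point-pushing subgroup of one puncture.  It is normal in $P$ and free of some finite rank $r$.  The push along a simple loop is $T_{\gamma}T_{\delta}^{-1}$, where $\gamma$, $\delta$ and $\alpha$ bound a pair of pants.  Up to inversion it acts on $H$ as $t_{z+a}t_z^{-1} = E_{a,z}t_a$, where the image of $\pm z$ in $U$ is the class of the loop.  Such classes generate $U$, so $\pi \rightarrow U$ is surjective.

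By Shapiro's lemma, $H_2(\cI_{\alpha}) \cong H_2(P;R)$ as $R$--modules.  We compute this with the Hochschild--Serre spectral sequence for $\pi \subseteq P$, which is a spectral sequence of $R$--modules.  Since $\pi$ is free and surjects onto $U$,
\begin{displaymath}
H_0(\pi;R) = R/I, \qquad H_1(\pi;R) \subseteq R^r, \qquad H_2(\pi;R) = 0.
\end{displaymath}
We obtain an exact sequence of $R$--modules
\begin{equation}\label{pushseq}
H_1(P/\pi;H_1(\pi;R)) \rightarrow H_2(\cI_{\alpha}) \rightarrow H_2(P/\pi;R/I).
\end{equation}
If $P/\pi$ has $n$ generators, then the left term is a subquotient of $H_1(\pi;R)^n \subseteq R^{rn}$, so it is a Noetherian $R$--module.  The ideal $I$ annihilates the right term, so $IH_2(\cI_{\alpha})$ lies in the image of the left term.  Thus $IH_2(\cI_{\alpha})$ is finitely generated over $R$, and so is its quotient $IV_{\alpha}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{localprop}]
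Let $G_Q$ be the set of $\varphi \in G$ for which $(\varphi - 1)V_Q$ is a finitely generated abelian group.  This is a subgroup, because $\varphi\psi - 1 = \varphi(\psi - 1) + (\varphi - 1)$ and $\varphi^{-1} - 1 = -\varphi^{-1}(\varphi - 1)$.

\p{Claim}  If $a \in H_1(Q)$ is primitive and $z \in W$, then $E_{a,z} \in G_Q$.

\p{Proof of claim}  Represent $a$ by a simple closed curve $\alpha \subseteq Q$, so that $V_Q \subseteq V_{\alpha}$.  As $Q$ has genus two, there is a class $u \in H_1(Q) \cap a^{\perp}$ with nonzero image in $U$.  The element $E_{a,u} \in \Sp(H_1(Q))$ lifts to a mapping class supported on $Q$, and this lift centralizes $\cI_Q$.  Hence $e^u$ fixes $V_Q$ pointwise.  Since $R$ is commutative, $e^u$ also fixes $(e^z - 1)V_Q$ pointwise.  Taking $M = IV_{\alpha}$, we get $(E_{a,z} - 1)V_Q \subseteq M_0$.  The claim now follows from Lemmas~\ref{laurentlemma} and~\ref{pushlemma}.

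\medskip

Choose $a,b \in H_1(Q)$ with $\langle a,b\rangle = 1$.  For every $z \in W$, the claim and \eqref{heiseq} give
\begin{displaymath}
t_z = E_{a+b,z}^{-1}\,E_{a,z}\,E_{b,z} \in G_Q.
\end{displaymath}
Hence $\Sp(W) \subseteq G_Q$.  Let $V' = \sum_s (s-1)V_Q$, where $s$ runs over a finite symmetric generating set of $\Sp(W)$.  Then $V'$ is a submodule of $V_Q$ that is finitely generated as an abelian group, and $V_Q/V'$ is a trivial module.  By Lemma~\ref{extlemma}, $V_Q$ is tame.
\end{proof}

\section{The proof of Theorem~\ref{tamethm}}\label{complexsection}

Fix a symplectic summand $W \subseteq H$ of genus two.  We pass from the subgroups $V_Q$ to all of $V$ using the following complex.

\p{The complex of subsurfaces orthogonal to $W$}  A vertex of the simplicial complex $Y$ is an isotopy class of orientation-preserving embeddings of $S_2^1$ in the interior of $\Sigma$ whose image $Q$ satisfies $H_1(Q) \subseteq W^{\perp}$.  Vertices span a simplex if they have representatives with pairwise disjoint images.  The group $\cI$ acts on $Y$.

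\begin{lemma}\label{surjlemma}
The natural map $H_2^{\cI}(Y) \rightarrow H_2(\cI) = V$ from equivariant homology is surjective.
\end{lemma}

\bn This could be deduced from the connectivity results in~\cite{Putmanpartial}, but we give a direct proof.

\begin{proof}
For a subsurface $B \cong S_6^1$ of $\Sigma$, let $D(B)$ be the set of vertices of $Y$ that can be isotoped into $B$.  This set is nonempty.  Indeed, any vector in a unimodular symplectic lattice lies in a summand of genus one.  Using this four times, we see that the orthogonal projection of $W$ to $H_1(B)$ lies in a summand of genus four.  Its orthogonal complement in $H_1(B)$ has genus two and is orthogonal to $W$.  This complement is the homology of a copy of $S_2^1$ in $B$, because $\Mod(B) \rightarrow \Sp(H_1(B))$ is onto.

With the curves $c_i$ as in~\ref{wajnryb}, let $B_1$, $B_2$ and $B_3$ be thin regular neighborhoods of
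\begin{displaymath}
c_1 \cup \dots \cup c_{12}, \qquad c_{15} \cup \dots \cup c_{26}, \qquad c_{29} \cup \dots \cup c_{40}.
\end{displaymath}
This is where we need $g \geq 20$.  The $B_j$ are disjoint copies of $S_6^1$.  Each $c_i$ meets at most one of them, and $c_0, \ldots, c_6$ meet only $B_1$.  So the curves involved in any one relator meet at most two of the $B_j$.

Let $X$ be the Cayley $2$--complex of the presentation~\ref{wajnryb}, with an edge labeled $c_i$ from $f$ to $fT_{c_i}$ for each $f \in \Mod(\Sigma)$.  It is simply connected, so $H_2^{\cI}(X) \rightarrow H_2(\cI)$ is surjective.  It therefore suffices to build an $\cI$--equivariant map $X \rightarrow Y$.

Given a closed cell $\kappa$ of $X$, pick a vertex $f$ of $\kappa$.  Let $Y(\kappa) \subseteq Y$ be the join of the discrete sets $D(f(B_j))$, taken over those $j$ for which $B_j$ misses every curve labeling an edge of $\kappa$.  The twists along these curves fix each such $B_j$, so the choice of $f$ does not matter.  These subcomplexes have three properties:
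\begin{enumerate}
\item $Y(h\kappa) = hY(\kappa)$ for $h \in \cI$,
\item $Y(\kappa') \subseteq Y(\kappa)$ whenever $\kappa \subseteq \kappa'$, and
\item $Y(\kappa)$ is $(1 - \dim \kappa)$--connected, being a join of at least $3 - \dim\kappa$ nonempty sets.
\end{enumerate}
Subdivide $X$ barycentrically.  The vertices of a simplex $\eta$ of the subdivision are the centers of nested cells of $X$.  Let $\kappa_{\eta}$ be the smallest of these cells, so that $\dim \eta \leq 2 - \dim \kappa_{\eta}$.  We map each $\eta$ into $Y(\kappa_{\eta})$ by induction on $\dim \eta$.  By (2), the boundary of $\eta$ already maps into $Y(\kappa_{\eta})$, and by (3) this map extends over $\eta$.  Since $\cI$ permutes the simplices freely, we may choose the extension on one simplex in each orbit and translate it to the others using (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tamethm}]
Put $\Lambda = \Sp(W)$.  The preimage of $\Lambda$ in $\Mod(\Sigma)$ acts on $Y$.  It fixes $W^{\perp}$ pointwise, so if one of its elements preserves a simplex, then that element fixes each vertex of the simplex.  This preimage contains $\cI$ as a normal subgroup, so $\Lambda$ acts on the spectral sequence~\cite[Section VII.7]{Brown}
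\begin{displaymath}
\bE^1_{p,q} = \bigoplus_{\sigma} H_q(\cI_{\sigma}) \Rightarrow H_{p+q}^{\cI}(Y),
\end{displaymath}
compatibly with the map to $H_{p+q}(\cI)$.  Here $\sigma$ runs over representatives for the $\cI$--orbits of $p$--simplices, and $\cI_{\sigma}$ is the stabilizer of $\sigma$.

\p{The summands}  Removing the interiors of the subsurfaces in a $p$--simplex $\sigma$ leaves a connected surface $F_{\sigma}$ of genus $g - 2p - 2$.  We identify $H_1(\widehat{F}_{\sigma})$ with the orthogonal complement in $H$ of the homology of these subsurfaces, so it contains $W$.  By the Alexander method~\cite[Section 2.3]{FarbMarg}, the mapping classes fixing every vertex of $\sigma$ are those supported on $F_{\sigma}$.  Thus $\cI_{\sigma}$ is the image of $\cJ(F_{\sigma})$, and \eqref{fgeq} shows that it is finitely generated when $\sigma$ is an edge.

Since $\Mod(F_{\sigma})$ surjects onto $\Sp(H_1(\widehat{F}_{\sigma}))$, every element of $\Lambda$ has a lift fixing $\sigma$.  Hence $\Lambda$ preserves the summand $H_q(\cI_{\sigma})$, and acts on it through conjugation by these lifts.

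Now let $\sigma'$ be another $p$--simplex.  By the classification of surfaces, some $f \in \Mod(\Sigma)$ takes $\sigma$ to $\sigma'$.  Any two form-preserving embeddings $W \rightarrow H_1(\widehat{F}_{\sigma'})$ differ by a symplectic automorphism of the target.  After composing $f$ with a mapping class supported on $F_{\sigma'}$, we may therefore assume that $f_*$ fixes $W$ pointwise.  Then $f_*$ centralizes $\Lambda$, so conjugation by $f$ gives an isomorphism of $\Lambda$--modules $H_q(\cI_{\sigma}) \cong H_q(\cI_{\sigma'})$.  When $\sigma$ and $\sigma'$ are vertices with images $Q$ and $Q'$, it likewise gives $V_Q \cong V_{Q'}$.

\p{Completing the proof}  By Lemma~\ref{surjlemma}, the filtration of $H_2^{\cI}(Y)$ maps onto a filtration $V_0 \subseteq V_1 \subseteq V_2 = V$ by $\Lambda$--submodules.  Fix a vertex of $Y$ with image $Q$, and fix an edge $\varepsilon$.  By the above:
\begin{itemize}
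\item $V_0$ is the image of $\bE^1_{0,2}$, so it is a quotient of a direct sum of copies of $V_Q$,
\item $V_1/V_0$ is a subquotient of $\bE^1_{1,1}$, which is a direct sum of copies of $H_1(\cI_{\varepsilon})$, and
\item $V_2/V_1$ is a subquotient of $\bE^1_{2,0}$, which is a trivial $\Lambda$--module.
\end{itemize}
The module $V_Q$ is tame by Proposition~\ref{localprop}, and $H_1(\cI_{\varepsilon})$ is tame because it is a finitely generated abelian group.  So all three pieces are tame, and Lemma~\ref{extlemma} shows that $V$ is tame.
\end{proof}

\section{The proof of Theorem~\ref{mainthm}}\label{mainsection}

It remains to pass from the subgroups $\Sp(W)$ to $G$, and then from tameness to finite generation.  The first step is row reduction.

\begin{lemma}\label{productlemma}
There are symplectic summands $W_1, \ldots, W_m \subseteq H$ of genus two such that $G$ equals the product set $\Sp(W_1)\cdots\Sp(W_m)$.
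\end{lemma}

\begin{proof}
We prove this for all $g \geq 2$ by induction, the case $g=2$ being trivial.  Let $a_1,b_1,\ldots,a_g,b_g$ be a symplectic basis, and let $\Lambda_i$ be the symplectic group of the span of $a_i,b_i,a_{i+1},b_{i+1}$.  The group $\Sp(4,\Z)$ is transitive on pairs $(x,y)$ with $\langle x,y\rangle = 1$, and hence on primitive vectors.  So an element of $\Lambda_i$ can move any vector in this span to a nonnegative multiple of $a_{i+1}$.

Let $\varphi \in G$.  Apply elements of $\Lambda_1, \ldots, \Lambda_{g-1}$ in turn to move $\varphi(a_g)$ to $a_g$.  Next apply elements of $\Lambda_1, \ldots, \Lambda_{g-2}$, all of which fix $a_g$, to move the image of $b_g$ into the span of $a_{g-1},b_{g-1},a_g,b_g$.  One more element of $\Lambda_{g-1}$ returns the pair to $(a_g,b_g)$.  Thus $\varphi$ lies in a fixed finite product of the $\Lambda_i$ times $\Sp(2g-2,\Z)$, and the inductive hypothesis applies.
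\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $A$ and $A_i$ be the images in $\End(V)$ of $\Z[G]$ and $\Z[\Sp(W_i)]$.  By Lemma~\ref{productlemma}, multiplication gives a surjection $A_1 \otimes \dots \otimes A_m \rightarrow A$.  Theorem~\ref{tamethm} then shows that $A$ is a finitely generated abelian group.  Let $G$ act on $A$ by $\varphi \cdot \theta = \theta \circ \varphi^{-1}$, and diagonally on $V \otimes A$.  Evaluation $v \otimes \theta \mapsto \theta(v)$ is $G$--invariant and induces a surjection $(V \otimes A)_G \rightarrow V$.  We show that its domain is finitely generated.

Consider the Hochschild--Serre spectral sequence
\begin{displaymath}
\bE^2_{p,q} = H_p(G;H_q(\cI;A)) \Rightarrow H_{p+q}(\Mod(\Sigma);A).
\end{displaymath}
The group $H_2(\Mod(\Sigma);A)$ is finitely generated because $\Mod(\Sigma)$ is finitely presented.  Since $\cI$ is finitely generated,~\ref{raghunathan} shows that $\bE^2_{2,1}$ and $\bE^2_{3,0}$ are finitely generated.  These are the only positions from which differentials reach $(0,2)$, so $\bE^2_{0,2} = H_2(\cI;A)_G$ is finitely generated.  The universal coefficient theorem gives an exact sequence of $G$--modules
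\begin{displaymath}
0 \rightarrow V \otimes A \rightarrow H_2(\cI;A) \rightarrow \Tor(H_1(\cI),A) \rightarrow 0,
\end{displaymath}
whose last term is finite.  The long exact sequence in $G$--homology and~\ref{raghunathan} now show that $(V \otimes A)_G$ is finitely generated.  Hence so is $V = H_2(\cI_g^1)$.

Finally, capping the boundary of $\Sigma$ gives a surjection $\cI_g^1 \rightarrow \cI_g$ whose kernel $K$ is finitely generated, as noted before \eqref{fgeq}.  The five term exact sequence contains
\begin{displaymath}
H_2(\cI_g^1) \rightarrow H_2(\cI_g) \rightarrow H_1(K)_{\cI_g}.
\end{displaymath}
Thus $H_2(\cI_g)$ is finitely generated, and $H_2(\cI_g;\Q) = H_2(\cI_g) \otimes \Q$ is finite dimensional.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Birman}
J.~S. Birman, \emph{Braids, links, and mapping class groups}, Ann. of Math. Studies 82, Princeton University Press, 1974.

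\bibitem{Brown}
K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{DHP}
A.~Dimca, R.~Hain, and S.~Papadima, \emph{The abelianization of the Johnson kernel}, J. Eur. Math. Soc. \textbf{16} (2014), 805--822.

\bibitem{DimcaPapadima}
A.~Dimca and S.~Papadima, \emph{Arithmetic group symmetry and finiteness properties of Torelli groups}, Ann. of Math. (2) \textbf{177} (2013), 395--423.

\bibitem{FarbMarg}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton Mathematical Series 49, Princeton University Press, 2012.

\bibitem{Gaifullin}
A.~A. Gaifullin, \emph{Finite generation, algebraicity, and representation stability for homology of Torelli groups}, arXiv:2606.13517.

\bibitem{Gaifullin3}
A.~A. Gaifullin, \emph{Finite generation of the second homology group of the genus three Torelli group}, arXiv:2611.20353.

\bibitem{Gaifullinconn}
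A.~A. Gaifullin, \emph{On a theorem by Minahan}, arXiv:2612.43818.

\bibitem{Johnson}
D.~Johnson, \emph{The structure of the Torelli group I: A finite set of generators for $\mathcal I$}, Ann. of Math. (2) \textbf{118} (1983), 423--442.

\bibitem{KassabovPutman}
M.~Kassabov and A.~Putman, \emph{Equivariant group presentations and the second homology group of the Torelli group}, Math. Ann. \textbf{376} (2020), 227--241.

\bibitem{Minahanconn}
D.~Minahan, \emph{The acyclicity of the complex of homologous curves}, arXiv:2305.12548.

\bibitem{MinahanH2}
D.~Minahan, \emph{The second rational homology of the Torelli group is finitely generated}, arXiv:2307.07082.

\bibitem{MinahanPutmancovers}
D.~Minahan and A.~Putman, \emph{Abelian covers of surfaces and the homology of the Torelli group}, arXiv:2504.00215.

\bibitem{MinahanPutmanH2}
D.~Minahan and A.~Putman, \emph{The second rational homology of the Torelli group}, arXiv:2504.00211.

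\bibitem{Putmanpartial}
A.~Putman, \emph{Partial Torelli groups and homological stability}, arXiv:1901.06624.

\bibitem{Raghunathan}
M.~S. Raghunathan, \emph{A note on quotients of real algebraic groups by arithmetic subgroups}, Invent. Math. \textbf{4} (1968), 318--335.

\bibitem{Tavgen}
O.~I. Tavgen, \emph{Bounded generation of Chevalley groups over rings of algebraic $S$-integers}, Math. USSR-Izv. \textbf{36} (1991), 101--128.

\bibitem{Wajnryb}
B.~Wajnryb, \emph{An elementary approach to the mapping class group of a surface}, Geom. Topol. \textbf{3} (1999), 405--466.

\end{thebibliography}

\end{document}
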